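\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref,enumitem}
\usepackage{cite}

\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\face}{face}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spec}{sp}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Plasticity of the unit ball of $\ell_\infty$-sums]{Plasticity of the unit ball of $\ell_\infty$-sums of strictly convex spaces and spaces of Hilbert space operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the $\ell_\infty$-sum of an arbitrary family of strictly convex Banach spaces has a plastic unit ball. Spaces of all bounded operators between two Hilbert spaces are also allowed as summands, so the result covers $\cL(H)$ and all atomic von Neumann algebras. The key fact is that the inverse of a non-expansive bijection between unit balls is an affine isometry on certain faces, whatever the domain. For finite sums of strictly convex spaces, it follows that every non-expansive bijection from any unit ball onto the unit ball of the sum is an isometry. We show by an example that this last statement fails for $\ell_\infty$.
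\end{abstract}

\maketitle

\section{Introduction}
By a \emph{non-expansive} map we mean one that does not increase distances. A metric space is \emph{plastic}, in the terminology of Naimpally, Piotrowski, and Wingler \cite{NPW}, when its only non-expansive self-bijections are isometries. All Banach spaces below are regarded as real, and linear means real-linear.

Cascales, Kadets, Orihuela, and Wingler \cite{CKOW} established the plasticity of the closed unit ball $B_X$ for strictly convex $X$ and asked about general $X$. Kadets and Zavarzina \cite{KZ} extended their result to all $\ell_1$-sums of strictly convex spaces. Less has been known about $\ell_\infty$-sums. Haller, Leo, and Zavarzina \cite{HLZ} settled the case of two strictly convex summands, and Kurik \cite{Kurik} treated finitely many summands under the additional assumption that the map preserves extreme points. Recently, Haller and Leo \cite{HL} proved that the unit ball of the real space $\ell_\infty$ is plastic, relying on a theorem of Fakhoury \cite{Fakhoury}.

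The general question has now been answered in the negative by Colbrook and Sadeghi \cite{CS}, by means of a non-expansive bijection from $B_{\ell_1}$ onto $B_{c_0}$. Combined with a shift, as in \cite{Kurik}, this map shows that an $\ell_\infty$-sum of copies of $\ell_1$ and $c_0$ can have a non-plastic ball, although both $B_{\ell_1}$ and $B_{c_0}$ are plastic \cite{KZ,Tang}. A theorem on $\ell_\infty$-sums must therefore assume more than plasticity of the summands.

Let $\mathcal C$ be the class of all $\ell_\infty$-sums $(\bigoplus_{j\in J}Y_j)_\infty$, where $J$ is any non-empty set and each $Y_j\neq\{0\}$ is either a strictly convex Banach space or the space $\cL(H,K)$ of bounded operators between two Hilbert spaces, both real or both complex. We prove the following.

\begin{theorem}\label{thm:main}
Let $X,Y\in\mathcal C$. Then every non-expansive bijection $F\colon B_X\to B_Y$ is the restriction of a linear isometry of $X$ onto $Y$. In particular, the unit ball is plastic in every $\ell_\infty$-sum of strictly convex Banach spaces and in every atomic von Neumann algebra.
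\end{theorem}

The theorem of \cite{HL} is the case of countably many summands equal to $\mathbb R$. Other examples are the complex space $\ell_\infty(\Gamma)$, the spaces $\ell_\infty(\Gamma,L_p)$ with $1<p<\infty$, and $\cL(H)$.

The finite coverings used in \cite{HL} are not available for infinite-dimensional summands, and we work with faces instead. We first show that $F^{-1}$ is an affine isometry on every face which is a translate of the unit ball of a subspace and satisfies a finiteness condition. Preimages of finite-dimensional polyhedral faces were studied by Angosto, Kadets, and Zavarzina \cite{AKZ}. Our faces may be infinite-dimensional, and we replace invariance of domain by the intermediate value theorem; a connectedness argument also underlies \cite{HLZ}. The faces around one extreme point then yield a linear isometry of $Y$ onto $X$. Its composition with $F$ turns out to fix all extreme points. Finally, we show that such a map is the identity. This last step plays the role that \cite[Corollary~5.3]{Fakhoury} has in \cite{HL}.

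In the theorem of \cite{KZ} on $\ell_1$-sums, the domain may be the unit ball of any Banach space. The last section shows that the same is true for finite $\ell_\infty$-sums of strictly convex spaces, but not for $\ell_\infty$. Thus the assumption on $X$ cannot be dropped from Theorem~\ref{thm:main}.

\section{Proof of the main theorem}

For the moment, let $X$ and $Y$ be arbitrary Banach spaces, let $F\colon B_X\to B_Y$ be a non-expansive bijection, and put $G=F^{-1}$. We write $S_X$ for the unit sphere and $B(x,r)$ for a closed ball in the whole space. We need two facts from \cite{CKOW}; for two different spaces, see \cite[Section~2]{Zavarzina}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $F(0)=0$. If $y\in\ext B_Y$, then $G(y)\in\ext B_X$ and $G(ty)=tG(y)$ for $|t|\leq1$.
\item\label{F2} If $F(S_X)=S_Y$ and $F(tx)=tF(x)$ for $x\in S_X$ and $|t|\leq 1$, then $F$ is an isometry. By Mankiewicz's theorem \cite{Mankiewicz}, it then extends to a surjective linear isometry.
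\end{enumerate}

A \emph{face} of $B_X$ is a non-empty convex subset which contains every segment in $B_X$ whose relative interior it meets. The smallest face containing $p\in B_X$ is
\[
\face(p)=\{x\in B_X: p+s(p-x)\in B_X\text{ for some }s>0\}=(p+V(p))\cap B_X,
\]
where $V(p)$ is the linear subspace $\{h: p\pm sh\in B_X\text{ for some }s>0\}$. If $x\in\face(p)$, then $V(x)\subset V(p)$.

We call a face $\Phi$ of $B_Y$ a \emph{ball face} if $\Phi=w+B_E$ for some $w\in B_Y$ and some closed subspace $E\subset Y$. Three observations about such faces will be used. First,
\begin{equation}\label{eq:norm}
\|tw+a\|\geq\|a\|\quad(a\in E,\ t\in\mathbb R),\qquad\text{with equality if }|t|\leq\|a\|.
\end{equation}
Indeed, for $a\in S_E$ the convex function $t\mapsto\|tw+a\|$ equals $1$ at $0$ and is at most $1$ at $\pm1$. This uses only the inclusion $w+B_E\subset B_Y$. Second,
\begin{equation}\label{eq:slice}
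B(y,1-t)\cap B(y',1+t)\subset tw+E\qquad(y\in\Phi,\ y'\in-\Phi,\ 0\leq t<1).
\end{equation}
For if $b$ lies in the intersection, then $(y-y')/2\in\Phi$ is a proper convex combination of the points $(y-b)/(1-t)$ and $(b-y')/(1+t)$ of $B_Y$, and so $y-b\in(1-t)\Phi$. Third, for $a,b\in B_E$,
\begin{equation}\label{eq:ray}
\|a-u\|\leq\|b-u\|\ \text{ for all }u\in S_E\quad\Longrightarrow\quad a=b.
\end{equation}
Otherwise, the last point $u$ of $B_E$ on the ray from $a$ through $b$ would violate the inequality.

Ball faces consisting of one point are said to have \emph{height} $0$. A ball face $w+B_E$ has height at most $n+1$ if every point of $w+S_E$ lies in a ball face of height at most $n$. By induction, every point of a ball face of finite height is a convex combination of extreme points of $B_Y$.

\begin{lemma}\label{lem:face}
Let $\Phi=w+B_E$ be a ball face of $B_Y$ of finite height. Then there are a ball face $c+B_V$ of $B_X$ and a surjective linear isometry $T\colon E\to V$ such that
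\[
G(t(w+a))=t(c+Ta)\qquad(a\in B_E,\ |t|\leq1).
\]
\end{lemma}

\begin{proof}
We use induction on the height. For height $0$ the assertion is \ref{F1}. Let $E\neq\{0\}$, assume the lemma for smaller heights, and put $\Sigma=G(w+S_E)$. Then
\begin{equation}\label{eq:hom}
G(ty)=tG(y)\qquad(y\in w+S_E,\ |t|\leq1).
\end{equation}
In particular, $G(-w+S_E)=-\Sigma$, and whatever we prove about $\Phi$ and $\Sigma$ also applies to $-\Phi$ and $-\Sigma$.

Let $p\in G(\Phi)$, $q\in G(-\Phi)$, and $x\in\face(p)$. We claim that
\begin{enumerate}[label=(\alph*)]
\item\label{cl:a} $F(tx)\in t\Phi$ for all sufficiently small $t>0$;
\item\label{cl:b} if $0\neq h\in B(p,1)\cap B(q,1)$, then $x+sh\in\Sigma$ for some $s\geq0$.
\end{enumerate}
Since $x\in\face(p)$, there is $\varepsilon\in(0,1)$ with $\|p-\varepsilon x\|\leq1-\varepsilon$. Let $h\in B(p,1)\cap B(q,1)$, possibly $h=0$, and let $0\leq t\leq\varepsilon/2$ and $0\leq s\leq1/4$. The point $tx+sh$ lies in $B_X$. It is a convex combination of $\varepsilon x$, $h$, and $0$ with weight $t/\varepsilon$ at $\varepsilon x$, so its distance from $p$ is at most $1-t$. Its distance from $q$ is at most $t+\|q-sh\|\leq 1+t$. By \eqref{eq:slice},
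\[
F(tx+sh)=tw+a(t,s),
\]
where $a$ is a continuous function with values in $E$. By \eqref{eq:norm}, $\|a(t,0)\|\leq\|F(tx)\|\leq t$, which gives \ref{cl:a}. If $h\neq0$, then $a(0,1/4)=F(h/4)\neq0$, so we can fix $t>0$ with $\|a(t,1/4)\|>t$. By the intermediate value theorem, $\|a(t,s)\|=t$ for some $s$. Now \eqref{eq:hom} gives $tx+sh\in t\Sigma$, and \ref{cl:b} follows.

Let $p\in G(\Phi)\setminus\Sigma$ and $z\in\Sigma$. Applying \ref{cl:b} with $x=p$, $q=-z$, and $h=p-z$, we get $p+s(p-z)\in\Sigma$, where necessarily $s>0$. Hence $\Sigma\subset\face(p)$, and also
\begin{equation}\label{eq:conv}
G(\Phi)\subset\conv\Sigma.
\end{equation}
From now on, let $p=G(w)$ and $q=G(-w)$. Thus $\Sigma\subset\face(p)$ and $-\Sigma\subset\face(q)$.

We next find the centre of $\Sigma$. For $u\in S_E$, put
\[
c_u=\tfrac12\bigl(G(w+u)+G(w-u)\bigr)\in\face(p).
\]
Suppose that $u\in\ext B_E$. For small $t>0$, \ref{cl:a} gives $F(tc_u)=t(w+b)$ with $b\in B_E$. By \eqref{eq:hom}, $\|b\mp u\|\leq\|c_u-G(w\pm u)\|\leq1$, so $b=0$. Thus $tc_u=G(tw)$ for all small $t>0$, which shows that $c_u$ is the same point $c$ for all $u\in\ext B_E$. An arbitrary $u\in S_E$ is a convex combination, with positive coefficients, of points $u_k\in\ext B_E$. For either sign, $w\pm u$ lies in a ball face of smaller height. This face contains all the points $w\pm u_k$, and $G$ is affine on it. Hence $c_u=c$ for all $u\in S_E$.

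Put $V=V(c)$ and $g(u)=G(w+u)-c$ for $u\in S_E$. The map $g$ is odd and injective. It takes values in $S_V$, since $c\pm g(u)\in B_X$ and $\|G(w+u)-G(w-u)\|=2$. As $c\in\face(p)$ and $-c\in\face(q)$, we have $V\subset V(p)\cap V(q)$. Therefore every $v\in S_V$ has a positive multiple in $B(p,1)\cap B(q,1)$. By \ref{cl:b}, $c+sv\in\Sigma\subset c+S_V$ for some $s\geq0$, and then $s=1$. Thus $g(S_E)=S_V$ and $\Sigma=c+S_V$. Since $\Sigma$ is closed, so is $V$. Moreover, $c+B_V\subset B_X$, and \eqref{eq:norm} shows that $\face(c)=c+B_V$.

Define a bijection $T\colon E\to V$ by $T(su)=sg(u)$ for $s\geq0$ and $u\in S_E$. Let $s,s'\in[0,1]$ and $u,u'\in S_E$. Both $su-s'u'$ and $sg(u)-s'g(u')$ have norm at least $|s-s'|$. Hence \eqref{eq:norm} and \eqref{eq:hom} give
\begin{align*}
\|T(su)-T(s'u')\|&=\|s(c+g(u))-s'(c+g(u'))\|\\
&\geq\|s(w+u)-s'(w+u')\|=\|su-s'u'\|.
\end{align*}
By \ref{F2}, applied to $T^{-1}\colon B_V\to B_E$, the map $T$ is a linear isometry.

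Finally, let $a\in B_E$. By \eqref{eq:conv}, $G(w+a)=c+Tb$ for some $b\in B_E$. Comparison with $G(w+u)=c+Tu$ gives $\|a-u\|\leq\|b-u\|$ for all $u\in S_E$, so $b=a$ by \eqref{eq:ray}. Put $x=c+Ta$ and let $0<t<1$. Since $tx\in B(x,1-t)\cap B(q,1+t)$, it follows from \eqref{eq:slice} and \eqref{eq:norm} that $F(tx)=t(w+b')$ for some $b'\in B_E$. By \eqref{eq:hom}, $\|b'-u\|\leq\|a-u\|$ for all $u\in S_E$, so $b'=a$. This proves the formula for $t\geq0$. For $t<0$, apply it to $-\Phi$, for which the construction yields the centre $-c$ and the same map $T$.
\end{proof}

For the rest of this section, let $X,Y\in\mathcal C$. We identify a strictly convex space $K$ with $\cL(\mathbb R,K)$ and write
\[
X=\Bigl(\bigoplus_{i\in I}\cL(H_i,K_i)\Bigr)_\infty,\qquad Y=\Bigl(\bigoplus_{j\in J}\cL(H_j,K_j)\Bigr)_\infty,
\]
with $I$ and $J$ disjoint. Since Hilbert spaces are strictly convex, we may assume that each summand $\cL(H,K)$ is of one of two kinds. In the \emph{first kind}, $H=\mathbb R$ and $K$ is strictly convex. In the \emph{second kind}, $H$ and $K$ are Hilbert spaces of dimension at least two over $\mathbb K=\mathbb R$ or $\mathbb C$. In a summand of the first kind, $|x|$ means $\|x\|$, the isometries are the unit vectors, and the partial isometries are the unit vectors and $0$. Taking adjoints in any set of coordinates of the second kind is a linear isometry onto another space in $\mathcal C$.

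Products, moduli, and functional calculus are understood coordinatewise, and $w\in Y$ is called a (partial) isometry if every $w_j$ is one. Each summand is viewed as a subspace of $Y$. For $\xi\in H_j$ and $\eta\in K_j$, we write $y\xi$ for $y_j\xi$, and $\eta\otimes\xi$ for the operator $\zeta\mapsto\langle\zeta,\xi\rangle\eta$. Every $K_j$ is strictly convex, so for $b,\eta\in K_j$ and $0\leq\mu\leq1$,
\begin{equation}\label{eq:sc}
\|\eta\|=1,\quad\|b\|\leq\mu,\quad\|\eta-b\|\leq1-\mu\quad\Longrightarrow\quad b=\mu\eta.
\end{equation}
We also recall that a contraction $x$ between Hilbert spaces satisfies
\begin{equation}\label{eq:orth}
\|x\xi\|=\|\xi\|\quad\Longrightarrow\quad x(\xi^\perp)\perp x\xi.
\end{equation}

For a partial isometry $w\in Y$, define a contractive projection $\pi_w$ on $Y$ by
\[
(\pi_wy)_j=(1-w_jw_j^*)\,y_j\,(1-w_j^*w_j).
\]
In a coordinate of the first kind, this is to be read as $y_j$ if $w_j=0$, and as $0$ otherwise. Put $E(w)=\pi_wY$ and $n(w)=\sum_j\dim\ker w_j$. The same notation is used in $X$.

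\begin{lemma}\label{lem:ballfaces}
The ball faces of $B_Y$ are exactly the sets $w+B_{E(w)}$, where $w$ is a partial isometry. If $n(w)<\infty$, then this face has height at most $n(w)$.
\end{lemma}

\begin{proof}
By \eqref{eq:orth}, $w+B_{E(w)}$ consists of those $y\in B_Y$ which agree with $w$ on the initial space of every $w_j$. This set is a face, because the spaces $K_j$ are strictly convex.

Conversely, let $w+B_E$ be a ball face, fix $j$, and put $h=w_j(1-|w_j|)$. Then $\|w\pm h\|\leq1$, so $h\in E$. If $h\neq0$, then $\|h\|=s(1-s)$ for some $s\in(0,1)$ in the spectrum of $|w_j|$, and the point $w+h/\|h\|$ of $w+B_E$ has norm at least $s+1$. This is impossible. Thus $w$ is a partial isometry, and $w+B_E=\face(w)=w+B_{E(w)}$.

If $n(w)=0$, then $E(w)=\{0\}$. If $0<n(w)<\infty$, then every $a\in S_{E(w)}$ attains its norm at a unit vector $\xi\in\ker w_j$ for some $j$. Then $w'=w+a\xi\otimes\xi$ is a partial isometry with $n(w')=n(w)-1$ and $w+a\in w'+B_{E(w')}$. The last assertion follows by induction.
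\end{proof}

In particular, $v\in\ext B_Y$ if and only if each $v_j$ is an isometry or, in the second kind, the adjoint of an isometry.

After taking adjoints in some coordinates, we may fix an isometry $u\in Y$. Let $Y_{00}$ consist of the elements of $Y$ with finitely many non-zero coordinates, all of finite rank, and define $X_{00}$ likewise. Let $Q=(Q_j)$ run through the directed set of families of orthogonal projections on the spaces $H_j$ with $\sum_j\rank Q_j<\infty$. Put
\[
w_Q=u(1-Q),\qquad\pi_Q=\pi_{w_Q},\qquad E_Q=E(w_Q),\qquad\Phi_Q=w_Q+B_{E_Q}.
\]
The spaces $E_Q$ increase to $Y_{00}$; in the second kind, $\eta\otimes\xi\in E_Q$ as soon as $\xi,u_j^*\eta\in\ran Q_j$. Also, $\|\pi_Qy\|\to\|y\|$ for every $y\in Y$. The faces $\Phi_Q$ increase as well, and we denote their union by $C$. Note that, for $b\in Y$,
\begin{equation}\label{eq:zero}
C\subset B(b,1)\quad\Longrightarrow\quad b=0.
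\end{equation}
Indeed, applying $\pi_Q$ gives $B_{E_Q}\subset B(\pi_Qb,1)$, whence $\pi_Qb=0$ for every $Q$.

\begin{lemma}\label{lem:linear}
There is a surjective linear isometry $T\colon Y\to X$ such that $G(y)=Ty$ for every $y\in C$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:face} applies to each $\Phi_Q$. The resulting linear isometries on the spaces $E_Q$ are compatible, so they define a linear isometry $T\colon Y_{00}\to X$ with
\[
G(y)-G(y')=T(y-y')\qquad(y,y'\in C).
\]
If $w\in C$ is a partial isometry, then $n(w)<\infty$ and $\face(w)\subset C$. By Lemmas~\ref{lem:face} and~\ref{lem:ballfaces}, $G(w)$ is then a partial isometry and $TE(w)=E(G(w))$.

We first show that $T$ respects the coordinates. Let $f=\eta\otimes\xi$ with unit vectors $\xi\in H_j$ and $\eta\in K_j$, and choose $Q$ with $f\in E_Q$. By redefining $u_j$ on $\ran Q_j$, we obtain an isometry $u'\in\Phi_Q$ with $u'\xi=\eta$. Then $w=u'-f\in C$ is a partial isometry with $n(w)=1$ and $f\in E(w)$. The space $E(w)$ is isometric to a subspace of $K_j$, so $E(G(w))$ is strictly convex. Now $E(G(w))$ is itself an $\ell_\infty$-sum of spaces of the form $\cL(H,K)$. If it had an element with two non-zero coordinates, or with a coordinate of rank greater than one, it would contain $\ell_\infty^2$ isometrically. Hence $Tf$ is a rank-one operator in a single summand of $X$.

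For fixed $j$, the set of such $f$ is connected, unless it consists of two opposite points. Hence the index $\sigma(j)\in I$ of that summand depends only on $j$. Let $\cK_j$ denote the space of compact operators from $H_j$ to $K_j$. After extension by continuity, $T$ maps $\cK_j$ into $\cK_{\sigma(j)}$.

We next show that $TY_{00}$ is dense in $X_{00}$. Put $c_Q=G(w_Q)$. The faces $G(\Phi_Q)=c_Q+B_{E(c_Q)}$ increase. Thus, for fixed $i\in I$, the initial spaces of $(c_Q)_i$ decrease, and $(c_Q)_i$ agrees with $G(u)_i$ on its initial space. Suppose that a unit vector $\xi\in H_i$ lies in all these initial spaces, and put $f=G(u)\xi\otimes\xi$. Every $z\in G(C)$ satisfies $z\xi=G(u)\xi$, and so $\|z-f\|\leq1$. Hence $C\subset B(F(f),1)$, and $F(f)=0$ by \eqref{eq:zero}, contrary to injectivity. So the initial spaces have trivial intersection. The same is then true of the final spaces, which are their images under $G(u)_i$. Consequently, $\pi_{c_Q}x\to x$ in norm for every $x\in X_{00}$. Since $\pi_{c_Q}x\in TE_Q$, density follows.

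Therefore $\sigma$ is surjective, and $\cK_i$ is the $c_0$-sum of the spaces $T\cK_j$ with $\sigma(j)=i$. But $\cK_i$ is not an $\ell_\infty$-sum of two non-zero spaces. In the first kind, this follows from strict convexity. In the second kind, the extreme points of the dual ball are the rank-one operators of norm one and form a connected set, which cannot happen in an $\ell_1$-sum of two non-zero dual spaces. Thus $\sigma$ is a bijection and $T\cK_j=\cK_{\sigma(j)}$.

The summands $j$ and $\sigma(j)$ are of the same kind, since $\cK_j$ is strictly convex only in the first kind. In that kind, $\cK_j$ is the whole summand. In the second kind, the summand is $\cK_j^{**}$, and we extend $T|_{\cK_j}$ by taking its second adjoint. Acting coordinatewise, we obtain an extension of $T$ to a linear isometry of $Y$ onto $X$. Finally, $y-T^{-1}G(y)$ has a constant value $b$ on $C$. Then $C\subset B(b,1)$, and $b=0$ by \eqref{eq:zero}.
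\end{proof}

Replacing $F$ by $F\circ T$, we may assume from now on that $F$ is a non-expansive bijection of $B=B_Y$ onto itself which fixes every point of $C$. We have to prove that $F$ is the identity.

\begin{lemma}\label{lem:extreme}
The map $F$ fixes every extreme point of $B$.
\end{lemma}

\begin{proof}
Let $a\in B\cap Y_{00}$ and $y\in B$. We claim that
\begin{equation}\label{eq:hull}
\|y-a\|\leq1\quad\Longrightarrow\quad\|y-F(a)\|\leq1.
\end{equation}
If $Q$ is so large that $a\in E_Q$, then $y_Q=w_Q+\pi_Qy$ belongs to $C$, and $y_Q-a=w_Q+\pi_Q(y-a)\in B$. Hence $\|y_Q-F(a)\|\leq1$, and so $\|\pi_Q(y-F(a))\|\leq1$. Passing to the limit proves \eqref{eq:hull}.

Let $v\in\ext B$ and $z=G(v)$. If $a\in B\cap Y_{00}$ satisfies $\|z-a\|\leq1$ and $\|v+a\|\leq1$, then $\|v-F(a)\|\leq1$ by non-expansiveness and $\|v+F(a)\|\leq1$ by \eqref{eq:hull}. Since $v$ is extreme, $F(a)=0$. Thus, for $a\in B\cap Y_{00}$,
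\begin{equation}\label{eq:test}
\|z-a\|\leq1,\quad\|v+a\|\leq1\quad\Longrightarrow\quad a=0.
\end{equation}
If $j$ is of the first kind, then the choice $a=(z_j-v_j)/2$ gives $z_j=v_j$.

Let $j$ be of the second kind. Since \eqref{eq:hull} and \eqref{eq:test} are unaffected by taking adjoints in this coordinate, we may assume that $v_j$ is an isometry. Consider a non-zero $a=\eta\otimes\zeta\in B$ in the $j$-th summand. In \eqref{eq:hull} we may take for $y$ any point of the unit ball of another summand, so $F(a)$ lies in the $j$-th summand. We may also take $y=\pm\eta'\otimes\zeta'$ with any unit vectors $\eta'\perp\eta$ and $\zeta'\perp\zeta$, which gives $F(a)\zeta'=0$ and $F(a)_j^*\eta'=0$. Hence $F(a)=\lambda a$ for some $\lambda\in\mathbb K\setminus\{0\}$.

Now let $\eta\in K_j$ be a unit vector with $\zeta=z_j^*\eta\neq0$, and take $a=\eta\otimes\zeta=(\eta\otimes\eta)z_j$. Then $\|z-a\|\leq1$, so $b=v_j-\lambda a$ is a contraction. It agrees with $v_j$ on $\zeta^\perp$, so \eqref{eq:orth} gives $b\zeta\perp v_j(\zeta^\perp)$. Hence $\eta\perp v_j(\zeta^\perp)$, that is, $v_j^*\eta\in\mathbb K\zeta$. Moreover, $v_j^*\eta\neq0$, since otherwise $\|b\zeta\|>\|\zeta\|$. We conclude that
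\[
z_j^*\eta\in\mathbb K\,v_j^*\eta\qquad\text{for every }\eta\in K_j.
\]
Thus $z_j^*$ vanishes on $\ker v_j^*$, and every non-zero vector of $H_j$ is an eigenvector of $z_j^*v_j$. It follows that $z_j=\mu v_j$ for a scalar $\mu$ with $|\mu|\leq1$. Applying \eqref{eq:test} to $a=\frac{\mu-1}2\,v\xi\otimes\xi$, where $\xi\in H_j$ is a unit vector, we get $\mu=1$. Hence $z=v$.
\end{proof}

\begin{lemma}\label{lem:identity}
Let $B$ be the unit ball of a space in $\mathcal C$. If a non-expansive bijection $F\colon B\to B$ fixes every extreme point, then $F$ is the identity.
\end{lemma}

\begin{proof}
By \ref{F1}, $F(tv)=tv$ for $v\in\ext B$ and $|t|\leq1$. Call $x\in B$ \emph{regular} if $x=vh$, where $h=|x|$ and $v$ is an isometry. By the polar decomposition, every $x\in B$ becomes regular after taking adjoints in suitable coordinates. Conjugating $F$ by this operation preserves the hypothesis of the lemma. The operation also preserves the set $\spec(y)$, defined as the union of $\{0\}$ and the spectra of all $|y_j|$.

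We begin by showing that, for regular $x=vh$,
\begin{equation}\label{eq:modulus}
\|F(x)\xi\|\leq\|x\xi\|\qquad(j\in J,\ \xi\in H_j).
\end{equation}
We may assume that $\|\xi\|=1$ and, by continuity, that $h_j$ is invertible. Put $x'=x-x\xi\otimes\xi\in B$, and let $\eta$ be the unit vector in the direction of $v_jh_j^{-1}\xi$. There are isometries $v^\pm$, differing from $v$ only in the coordinate $j$, such that $v^\pm\xi=\pm\eta$ and $\|x'-v^\pm\|\leq1$. This is clear in the first kind. In the second kind, $x'_j$ maps $\xi^\perp$ injectively into $\eta^\perp$, and we define $v_j^\pm$ on $\xi^\perp$ as the isometric factor in the polar decomposition of this restriction. Since $F$ fixes $v^\pm$, we get $\|F(x')\xi\mp\eta\|\leq1$, and so $F(x')\xi=0$. Hence $\|F(x)\xi\|\leq\|x-x'\|=\|x\xi\|$.

It follows that, for regular $x=vh$,
\begin{equation}\label{eq:top}
\|F(x)\xi\|=\|\xi\|\quad\Longrightarrow\quad h\xi=\xi\ \text{ and }\ F(x)\xi=x\xi.
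\end{equation}
Indeed, $h\xi=\xi$ by \eqref{eq:modulus}. Also, $\|F(x)-v/2\|\leq\|x-v/2\|\leq1/2$, so $F(x)\xi=v\xi$ by \eqref{eq:sc}.

For $0<r\leq1$, consider the statement
\[
\text{$\mathrm P(r)$:}\qquad F(y)=y\ \text{ whenever }y\in B\text{ and }\spec(y)\subset[0,1-r]\cup\{1\}.
\]
It suffices to prove $\mathrm P(1)$ and to show that $\mathrm P(2r)$ implies $\mathrm P(r)$ for $r\leq1/2$. For then $F$ fixes the open unit ball, and hence all of $B$.

To prove $\mathrm P(1)$, let $y$ be a partial isometry. We may assume that $x=F^{-1}(y)=vh$ is regular. By \eqref{eq:top}, on the initial space of each $y_j$ we have $h_j=1$ and $x_j=y_j$. Suppose that $x\neq y$. Then some $h_j$ is non-zero on its invariant subspace $\ker y_j$. By the spectral theorem, there are a unit vector $\zeta\in\ker y_j$ and $\varepsilon\in(0,1/2]$ with $h_j\geq\varepsilon\,\zeta\otimes\zeta$. Consider the regular point
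\[
a=\tfrac12v+\varepsilon\,v\zeta\otimes\zeta.
\]
We have $\|a-x\|\leq1/2$, so $\|F(a)\zeta\|=\|(F(a)-y)\zeta\|\leq1/2$. By \eqref{eq:modulus}, also $\|F(a)\xi\|\leq1/2$ for every unit vector $\xi$ which is orthogonal to $\zeta$ or belongs to another $H_k$. On the other hand, $\|F(a)-v\|\leq\|a-v\|\leq1/2$. By \eqref{eq:sc}, $F(a)=v/2=F(v/2)$, contrary to injectivity. This proves $\mathrm P(1)$.

Assume $\mathrm P(2r)$. Let $x=vh$ be regular, and let $P$ be the spectral projection of $h$ for $[0,1-r]$. We claim that
\begin{enumerate}[label=(\roman*)]
\item\label{it:1} $\|(F(x)-v)(1-P)\|\leq r$;
\item\label{it:2} $F(x)P=xP$;
\item\label{it:3} in each coordinate of the second kind, the ranges of $F(x)(1-P)$ and $vP$ are orthogonal.
\end{enumerate}
Put $k=\min\{h,1-2r\}P+(1-P)$. Then $\|h-k\|\leq r$ and $F(vk)=vk$, which gives \ref{it:1}.

For the other two assertions, approximate $h$ by $\varphi(h)$, where $\varphi$ is a step function mapping each of the intervals $[0,1-r]$ and $(1-r,1]$ into itself. This does not change $P$, so we may assume that each $\ran P_j$ is spanned by eigenvectors of $h_j$. Let $\xi\in H_j$ be a unit eigenvector with eigenvalue $\mu\leq1-r$. Let $k'$ agree with $k$ on $\xi^\perp$ and in the other coordinates, and let $k'\xi=\xi$. Then $F(vk')=vk'$ and $\|h-k'\|=1-\mu$, so $d=F(x)-vk'$ has norm at most $1-\mu$. By \eqref{eq:modulus} and \eqref{eq:sc}, $F(x)\xi=\mu v\xi=x\xi$, which gives \ref{it:2}. Moreover, $d\xi=-(1-\mu)v\xi$. In the second kind, \eqref{eq:orth} therefore yields $d(\xi^\perp)\perp v\xi$. Since $vk'(\xi^\perp)\perp v\xi$ as well, we get $F(x)(\xi^\perp)\perp v\xi$, and \ref{it:3} follows.

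Now let $\spec(y)\subset[0,1-r)\cup\{1\}$. Again we may assume that $x=F^{-1}(y)$ is regular. By \ref{it:2} and \ref{it:3}, $|y|$ commutes with $P$. By \ref{it:1}, $|y_j|\geq1-r$ on $\ran(1-P_j)$, so the assumption on $\spec(y)$ forces $|y_j|=1$ there. Then \eqref{eq:top} gives $y(1-P)=x(1-P)$. Together with \ref{it:2}, this shows that $y=x$. Every point considered in $\mathrm P(r)$ is a norm limit of such points $y$, so $\mathrm P(r)$ holds.
\end{proof}

By Lemmas~\ref{lem:extreme} and~\ref{lem:identity}, the normalised map is the identity. The original map is therefore the restriction of $T^{-1}$, and the proof of Theorem~\ref{thm:main} is complete.

\section{A remark on arbitrary domains}
Lemma~\ref{lem:face} makes no assumption on $X$. This has the following consequence.

\begin{proposition}
Let $Y$ be an $\ell_\infty$-sum of finitely many spaces, each of which is strictly convex or of the form $\cL(H,K)$ with Hilbert spaces $H$, $K$ and $\dim H<\infty$. Then, for every Banach space $X$, every non-expansive bijection $F\colon B_X\to B_Y$ is an isometry.
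\end{proposition}

\begin{proof}
Here $n(0)<\infty$. By Lemma~\ref{lem:ballfaces}, $B_Y$ is itself a ball face of finite height, and Lemma~\ref{lem:face} applies.
\end{proof}

The corresponding statement for infinite sums is false. Below, $\ell_\infty$ is the real space, and the cardinality $\mathfrak c$ of the continuum is identified with the set of ordinals $\alpha<\mathfrak c$.

\begin{proposition}\label{prop:example}
Let $X=\ell_\infty\oplus_1\ell_1(\mathfrak c)$. There is a non-expansive bijection $F\colon B_X\to B_{\ell_\infty}$ which is not an isometry.
\end{proposition}

As in the construction for $c_0$ in \cite{CS}, most points of the domain will be encoded in the tails of their images, and unit vectors of an $\ell_1$-space will cover what is left. We use transfinite recursion in place of the Borel sets of \cite{CS}. Let $Z=\{g\in C[0,1]:g(0)=0\}$, and let $D$ be the set of bounded real sequences with at most four cluster values.

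\begin{lemma}\label{lem:room}
Let $W\subset\ell_\infty$ be a linear subspace of density less than $\mathfrak c$, and let $A\subset\mathbb N$ be infinite. There is a linear isometry $L\colon Z\to\ell_\infty$, with values supported in $A$, such that $Lg\notin W+D$ for every $g\neq0$.
\end{lemma}

\begin{proof}
Choose infinite sets $A_\iota\subset A$, $\iota<\mathfrak c$, with pairwise finite intersections. For each $\iota$, enumerate $\mathbb Q\cap[0,1]$ as $(q_{\iota,n})_{n\in A_\iota}$. Put $(L_\iota g)_n=g(q_{\iota,n})$ for $n\in A_\iota$, and $(L_\iota g)_n=0$ otherwise. Suppose that no $L_\iota$ has the required property. Then there are $g_\iota\in S_Z$ and $d_\iota\in D$ with $w_\iota=L_\iota g_\iota-d_\iota\in W$. Let $\iota\neq\kappa$. Along $A_\iota$, the cluster values of $L_\iota g_\iota-L_\kappa g_\kappa$ fill an interval of length at least $1$, whereas $d_\iota-d_\kappa$ has at most $16$ cluster values. Hence $\|w_\iota-w_\kappa\|\geq1/32$. This contradicts the assumption on the density of $W$.
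\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
For $x\in B_{\ell_\infty}$, put $m(x)=\liminf_n|x_n|$ and
\[
f(x)_n=\tfrac1n\,x_n+\bigl(1-\tfrac1n\bigr)\max\bigl\{-m(x),\min\{x_n,m(x)\}\bigr\}.
\]
The map $f$ is non-expansive, $f(0)=0$, and $f(x)=x$ if $m(x)=1$. It is not an isometry, since it halves the second coordinate vector. We have $|f(x)_n|\to m(x)$. Thus $f(x)$ determines $m(x)$, and hence $x$, so $f$ is injective. It also follows that $f(x)-f(x')\in D$ for all $x,x'\in B_{\ell_\infty}$.

Choose distinct numbers $\lambda_\alpha\in[1,2]$, $\alpha<\mathfrak c$, and define a bounded Lipschitz map $\Theta\colon B_{\ell_1(\mathfrak c)}\to Z$ by $\Theta(\xi)(t)=t^3+\sum_\alpha\xi_\alpha t^{\lambda_\alpha}$. By uniqueness of the Laplace transform of a finite signed measure on $[1,3]$,
\begin{equation}\label{eq:code}
s\Theta(\xi)=s'\Theta(\xi')\quad\Longrightarrow\quad s=s'=0\ \text{ or }\ \xi=\xi'.
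\end{equation}
Call $\alpha$ \emph{active} for $\xi\in B_{\ell_1(\mathfrak c)}$ if $\xi_\alpha>\|\xi\|/3$. At most two indices are active for any $\xi$. With positive constants $\varepsilon$ and $\varepsilon_\alpha$, put
\begin{align*}
\rho_\alpha(\xi)&=\bigl(\xi_\alpha-\tfrac13\|\xi\|\bigr)_++\bigl(\xi_\alpha-\tfrac23\|\xi\|\bigr)_+,\\
\tau_\alpha(\xi)&=\varepsilon_\alpha(1-\xi_\alpha)\bigl(\xi_\alpha-\tfrac13\|\xi\|\bigr)_+,\qquad
\tau(\xi)=\varepsilon\bigl(\|\xi\|-2\sup\nolimits_\alpha\xi_\alpha\bigr)_+.
\end{align*}
Our map will be $F(x,\xi)=f(x)+\frac12k_1(\xi)+\frac12k_2(\xi)$, where
\begin{align*}
k_1(\xi)&=\tau(\xi)L\Theta(\xi)+\sum_\alpha(2\xi_\alpha-\|\xi\|)_+\,y_\alpha,\\
k_2(\xi)&=\sum_\alpha\bigl(\rho_\alpha(\xi)y_\alpha+\tau_\alpha(\xi)L_\alpha\Theta(\xi)\bigr),
\end{align*}
and $y_\alpha\in B_{\ell_\infty}$ and the linear isometries $L,L_\alpha\colon Z\to\ell_\infty$ are still to be chosen. Only active indices contribute to the sums, and $F(0,e_\alpha)=y_\alpha$ for the unit vectors $e_\alpha$ of $\ell_1(\mathfrak c)$.

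Take $L$ from Lemma~\ref{lem:room} with $W=\{0\}$ and $A=\mathbb N$, and choose $\varepsilon$ so that $\tau\Theta$ is non-expansive. Well-order $B_{\ell_\infty}$ in order type $\mathfrak c$. Suppose that all choices have been made for the indices $\beta<\alpha$. Then $F$ is defined on the set $U_\alpha$ of those $(x,\xi)\in B_X$ for which all active indices are less than $\alpha$. Let $W_\alpha$ be the linear span of $LZ$ and of all $L_\beta Z$ and $y_\beta$ with $\beta<\alpha$. Its density is less than $\mathfrak c$, and $F(U_\alpha)\subset W_\alpha+D$. By Lemma~\ref{lem:room}, $B_{\ell_\infty}\setminus F(U_\alpha)$ is non-empty. Let $y_\alpha$ be its first element. Since $y_\alpha$ is not a value of $f$, we have $m(y_\alpha)<1$. So there are $\delta_\alpha>0$ and an infinite set $A_\alpha\subset\mathbb N$ on which $|y_\alpha|\leq1-\delta_\alpha$. Take $L_\alpha$ from Lemma~\ref{lem:room} for $W_\alpha+\mathbb Ry_\alpha$ and $A_\alpha$, and choose $\varepsilon_\alpha$ so that $\tau_\alpha\Theta$ is $(\delta_\alpha/3)$-Lipschitz. This completes the definition of $F$.

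We check that $F$ is non-expansive. Since $(2\xi_\alpha-\|\xi\|)_+=(\xi_\alpha-\sum_{\beta\neq\alpha}|\xi_\beta|)_+$, every term of $k_1$ is non-expansive. The relatively open sets on which these terms are non-zero are pairwise disjoint. A segment joining two of these sets therefore contains a zero of all the terms, and so $k_1$ is non-expansive.

For $k_2$, let a finitely supported $\xi$ move in the ball with unit speed, parallel to a coordinate axis. Apart from finitely many points, the derivatives of the $\rho_\alpha$ are as follows. If $\xi_\alpha>\frac23\|\xi\|$, then $\alpha$ is the only active index and $|\rho_\alpha'|=1$. For any other active $\alpha$, $|\rho_\alpha'|$ equals $2/3$ if $\alpha$ is the moving coordinate, and $1/3$ if not. Thus $\sum_\alpha|\rho_\alpha'|\leq1$, and $|\rho_\alpha'|\geq1/3$ for active $\alpha$. The derivative of the $\alpha$-th term of $k_2$ has norm at most $|\rho_\alpha'|$. This is clear in the coordinates outside $A_\alpha$, and on $A_\alpha$ it follows from
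\[
(1-\delta_\alpha)|\rho_\alpha'|+\delta_\alpha/3\leq|\rho_\alpha'|.
\]
Any two finitely supported points of the ball are joined within the ball by finitely many such moves, of total length equal to their distance: one first changes the coordinates whose modulus decreases. So $k_2$ is non-expansive on finitely supported points. Near each $\xi\neq0$, only finitely many indices can be active, so $k_2$ is continuous there. Hence $k_2$ is non-expansive, and so is $F$. As $F(0,0)=0$, it maps $B_X$ into $B_{\ell_\infty}$.

We show by induction that $F$ is injective on every $U_\alpha$. If $(x,\xi),(x',\xi')\in U_0$ have the same image, then $\tau(\xi)\Theta(\xi)=\tau(\xi')\Theta(\xi')$ by the choice of $L$. When no index is active, $\tau$ vanishes only at $0$. So \eqref{eq:code} gives $\xi=\xi'$, and then $x=x'$. If two points $(x,\xi),(x',\xi')\in U_{\alpha+1}$ have the same image, then
\[
L_\alpha\bigl(\tau_\alpha(\xi)\Theta(\xi)-\tau_\alpha(\xi')\Theta(\xi')\bigr)\in W_\alpha+\mathbb Ry_\alpha+D.
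\]
By the choice of $L_\alpha$ and \eqref{eq:code}, either $\xi=\xi'$, and then $x=x'$, or $\tau_\alpha(\xi)=\tau_\alpha(\xi')=0$. In the latter case both points lie in $U_\alpha\cup\{(0,e_\alpha)\}$, where $F$ is injective by the inductive hypothesis and the choice of $y_\alpha$. At a limit ordinal, $U_\alpha$ is the union of the preceding sets. Since $B_X=\bigcup_{\alpha<\mathfrak c}U_\alpha$, the map $F$ is injective.

Finally, a point of $B_{\ell_\infty}$ omitted by $F$ would be preceded by all the $\mathfrak c$ distinct points $y_\alpha$, which is impossible in our well-ordering. Thus $F$ is a bijection. It is not an isometry, because $F(x,0)=f(x)$.
\end{proof}

\end{document}
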